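\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\DD{\mathbb{D}}
\def\sD{\mathsf{D}}
\def\sH{\mathsf{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal Loewner--Kufarev entropy and the optimal growth histories of the Hastings--Levitov model}
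\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most likely way for a Hastings--Levitov HL$(0)$ cluster to take a prescribed shape is to follow a Loewner chain of minimal Loewner--Kufarev entropy. Berestycki, Guskov and Viklund asked what these minimizers are and whether they are unique. We consider an arbitrary hull of finite entropy, with no regularity assumption, and an arbitrary minimizer. We prove that the interfaces are level lines of a subharmonic function, and that they are analytic at every accessible point in the interior of the hull. There the driving density satisfies a Schiffer-type equation governed by one holomorphic quadratic differential. The minimizer is unique for shapes near a disc and for a dense set of shapes. It is not unique in general: we construct a family of symmetric analytic shapes along which the optimal growth breaks the symmetry.
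\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Hastings--Levitov model}

\subsubsection*{Loewner chains}
Let $\DD$ be the unit disc, $\Delta=\hat{\mathbb C}\smallsetminus\overline\DD$, and $m=d\theta/2\pi$ the uniform measure on the unit circle $S^1$. A \emph{hull} is a compact connected set $K\supset\overline\DD$ with connected complement. We write $K^\circ$ for its interior and $\Phi_K(z)=e^Tz+O(1)$ for the conformal map of $\Delta$ onto its complement, so that $\capa K=e^T$. For $h\in L^1(m)$, and likewise for measures, set
\[
\cS[h](z)=\int_{S^1}\frac{z+\xi}{z-\xi}\,h(\xi)\,m(d\xi),\qquad z\in\Delta .
\]
Let $\cN_T$ be the space of measurable families $\rho=(\rho_t)_{0\le t\le T}$ of probability measures on $S^1$, with the weak topology of measures on $[0,T]\times S^1$. Each $\rho\in\cN_T$ drives the Loewner--Kufarev equation
\begin{equation}\label{eq:LK}
\dot f_t(z)=zf_t'(z)\,p_t(z),\qquad p_t=\cS[\rho_t],\qquad f_0(z)=z .
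\end{equation}
The solution maps $\Delta$ conformally onto $\Delta_t=\hat{\mathbb C}\smallsetminus K_t$, where the $K_t$ are increasing hulls of capacity $e^t$. We say that $\rho$ \emph{generates} $K_T$, and call $\partial K_t$ the \emph{interface} at time $t$. An absolutely continuous $\rho_t$ is identified with its density with respect to $m$.

\subsubsection*{Large deviations}
In the HL$(0)$ model \cite{HL,CM} with $n$ particles, one divides $[0,T]$ into $n$ equal intervals and drives \eqref{eq:LK} on each of them by a point mass at an independent uniform point. Call this random driving measure $\mu_n$, and the final conformal map $\Phi_n$. As $n\to\infty$ the clusters converge to concentric discs \cite{NT,JST}. Berestycki, Guskov and Viklund \cite[Theorem 1.1]{BGV} proved that $\mu_n$ satisfies a large deviation principle in $\cN_T$, with speed $n/T$, whose good rate function is the \emph{Loewner--Kufarev entropy}
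\[
\cH(\rho)=\int_0^T\!\!\int_{S^1}\rho_t\log\rho_t\,dm\,dt .
\]
(It is $+\infty$ if $\rho$ has no density.) The cost of a final shape $K$ is therefore
\begin{equation}\label{eq:problem}
\cH^*(K)=\inf\{\cH(\rho):\ \rho\text{ generates }K\}.
\end{equation}

\subsection{The minimal entropy problem}
A finite infimum in \eqref{eq:problem} is attained \cite[Lemma 2.3]{BGV}. We call a measure attaining it a \emph{minimizer} for $K$. Problem 1.4 and Section 1.4 of \cite{BGV} ask for a description of the minimizers, and whether they are unique. For the Loewner--Kufarev \emph{energy}, Viklund and Wang \cite{VW} showed that growth by equipotentials is optimal. An example in \cite[Section 5]{BGV} indicates that this fails for the entropy, and a linear simplification of the problem is solved there. To our knowledge, no regularity or uniqueness result for \eqref{eq:problem} has been available, even for analytic $\partial K$.

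\subsection{The structure of minimizers}
Fix a hull $K$ of capacity $e^T>1$ and a chain of finite entropy generating it. Put
\[
G_t=f_t^{-1},\qquad b_t=G_t'/G_t,\qquad \sigma_t=\rho_t(2\log\rho_t-1).
\]
The function $\sigma$ is integrable, so
\begin{equation}\label{eq:Theta}
\Theta_t(w)=\int_0^t b_s(w)^2\int_{S^1}\frac{2\xi\,G_s(w)}{(G_s(w)-\xi)^2}\,\sigma_s(\xi)\,m(d\xi)\,ds
\end{equation}
is holomorphic in $\Delta_t$. It depends only on the growth up to time $t$.

The boundary of $K$ acts as an obstacle. We define the \emph{free set}
\[
\cF=\{(t,\xi)\in(0,T)\times S^1:\ f_t\text{ has a radial limit at $\xi$, and this limit lies in }K^\circ\}.
\]
For each $t$, these radial limits are the points of $\partial K_t\cap K^\circ$ that are accessible from $\Delta_t$. They are dense in $\partial K_t\cap K^\circ$ and carry all of its harmonic measure. Our main result is the following.

\begin{theorem}\label{thm:main}
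Let $K$ be any hull with $\cH^*(K)<\infty$, and let $\rho$ be any minimizer for $K$. After changing $\rho$ on a null set, the following holds.
\begin{enumerate}[(i)]
\item There is a continuous subharmonic function $\tau:K^\circ\to[0,T]$ such that $\tau=t$ on $\partial K_t\cap K^\circ$ for every $t$.
\item The set $\cF$ is open. On it $\rho$ is positive, continuous, and real-analytic in $\xi$. Near each point of $\cF$ the maps $f_t$ extend conformally across $S^1$, and $(t,\xi)\mapsto f_t(\xi)$ is a homeomorphism of $\cF$ onto an open subset of $K^\circ$. For almost every $t$, the resulting analytic arcs make up the whole of $\partial K_t\cap K^\circ$.
\item There is a holomorphic function $Q$ on $K^\circ\smallsetminus\overline\DD$, not depending on time, such that
\begin{equation}\label{eq:Schiffer}
\log\rho_t(\xi)=\lim_{\Delta\ni z\to\xi}\big(zf_t'(z)\big)^2\,(Q+\Theta_t)(f_t(z))\qquad\text{for all }(t,\xi)\in\cF .
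\end{equation}
Moreover $|Q(w)|\le C\dist(w,\partial K\cup S^1)^{-2}$, where $C$ depends only on $T$ and $\cH^*(K)$.
\item If $\partial K$ has lower Minkowski dimension less than $2$, then $\rho=0$ almost everywhere outside $\cF$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:Schiffer} says two things. The quadratic differential $(Q+\Theta_t)\,dw^2$ is real along the free part of the interface, and its value there, in the angle coordinate, is the logarithm of the attachment density. Under the hypothesis of (iv), this accounts for all of the growth.

The description is simpler until the first contact with the obstacle. Let $\sH$ be the conjugate function operator on $S^1$, let $\Lambda=\partial_\theta\sH$ be the Fourier multiplier $|k|$, and let a prime on a function on $S^1$ denote $\partial_\theta$.

\begin{theorem}\label{thm:gibbs}
In the setting of Theorem~\ref{thm:main}, suppose that $\overline\DD\subset K^\circ$, and let $t_*=\sup\{t:K_t\subset K^\circ\}$. Then $u=\log\rho$ is real-analytic on $[0,t_*)\times S^1$, and the following holds for $0<t<t_*$.
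\begin{enumerate}[(i)]
\item For any smooth Jordan curve $\Gamma\subset K^\circ$ surrounding $K_t$,
\begin{equation}\label{eq:gibbs}
\rho_t(\xi)=\exp\Big(\Re\frac1{2\pi i}\oint_\Gamma\frac{G_t(w)+\xi}{G_t(w)-\xi}\,\frac{Q(w)}{b_t(w)}\,dw\Big).
\end{equation}
\item The density solves the closed equation
\begin{equation}\label{eq:EL}
\dot u=\cL(u):=\Lambda(2\rho u-\rho)-2u\,\Lambda\rho-u'\,\sH\rho .
\end{equation}
\item At the point $f_t(\xi)$,
\begin{equation}\label{eq:laplace}
\nabla^2\tau=4|\nabla\tau|^2\int_{S^1}\Big(\rho_t(x)\log\frac{\rho_t(x)}{\rho_t(\xi)}-\rho_t(x)+\rho_t(\xi)\Big)\frac{m(dx)}{|x-\xi|^2}.
\end{equation}
\item The restriction of $\rho$ to $[0,t]$ is the only minimizer for $K_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
One can have $t_*<T$, for instance when $K$ is a union of two tangent discs, as in \cite[Section 4.3]{BGV}. We do not know whether $t_*=T$ whenever $\partial K$ is smooth, nor whether the exceptional times in Theorem~\ref{thm:main}(ii) occur. The other part of \cite[Problem 1.4]{BGV}, which asks which shapes have finite entropy, is not considered here.
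\end{remark}

\subsection{Uniqueness and symmetry breaking}

\begin{theorem}\label{thm:unique}
\begin{enumerate}[(i)]
\item There is $\eps_0>0$, depending only on $\min(T,1)$, with the following property. Let $K$ be a hull of capacity $e^T$ such that $z\Phi_K'/\Phi_K=1+\sum_{k\ge1}c_kz^{-k}$ with $\sum k^3|c_k|\le\eps_0$. Then $K$ has exactly one minimizer $\rho$, for which $t_*=T$. Every density $\tilde\rho$ generating $K$ satisfies
\[
\cH(\tilde\rho)\ge\cH^*(K)+\frac14\int_0^T\|\tilde\rho_t-\rho_t\|_{L^1(m)}^2\,dt .
\]
\item Every hull $K$ of finite entropy is a Carath\'eodory limit of hulls $K^j$ which have analytic boundaries and unique minimizers, and satisfy $\cH^*(K^j)\to\cH^*(K)$.
\end{enumerate}
\end{theorem}

Uniqueness fails far from the disc. For $r\ge0$ let $K^{(r)}$ be the hull with conformal map $\Phi_K(e^rz)$. Its boundary is an analytic Jordan curve when $r>0$. We call a driving measure \emph{symmetric} if it is invariant under $\xi\mapsto-\xi$.

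\begin{theorem}\label{thm:break}
There are a hull $K=-K$ of finite entropy and numbers $0<r_0<r_1$ such that:
\begin{enumerate}[(i)]
\item for $r\ge r_1$, the minimizer for $K^{(r)}$ is unique, and hence symmetric;
\item for $0\le r\le r_0$, no minimizer for $K^{(r)}$ is symmetric, and hence there are at least two.
\end{enumerate}
\end{theorem}

For the random model this is a dynamical phase transition.

\begin{corollary}\label{cor:cond}
Let $\cH^*(K)<\infty$, and condition $\mu_n$ on the event $\sup_{|z|=2}|\Phi_n-\Phi_K|<\alpha$. As $n\to\infty$ and then $\alpha\to0$, every limit point of the conditional laws is supported on the minimizers for $K$. The limit is a point mass for the hulls of Theorem~\ref{thm:break}(i). No limit point is a point mass for those of Theorem~\ref{thm:break}(ii).
\end{corollary}

\begin{proof}
Let $O\subset\cN_T$ be an open neighbourhood of the set of minimizers. By compactness and lower semicontinuity, for small $\alpha$ the infimum of $\cH$ on the closed set $\{\sup_{|z|=2}|f_T-\Phi_K|\le\alpha\}\smallsetminus O$ exceeds $\cH^*(K)$. The conditioning event is open and contains a minimizer. By the large deviation principle, the conditional probability of $O$ tends to $1$. If $K=-K$, the conditional laws are invariant under $\xi\mapsto-\xi$, so a limiting point mass must sit at a symmetric minimizer.
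\end{proof}

\subsection{Related work and method}
Quadratic differentials enter extremal problems for univalent functions through Schiffer's variational method \cite{Sch}. The corresponding use of optimal control in Loewner theory is classical; see \cite{FS,BCDV,Roth}, and \cite{MV} for the Hamiltonian form of \eqref{eq:LK} and its conserved quantities. Our first variation belongs to this tradition, and the device of adding a penalty that singles out a given minimizer is standard in control theory \cite{Bar}. In the physics literature, a relative entropy action for Laplacian growth appears in \cite{AM}, and symmetry breaking of optimal paths was found for the KPZ equation in \cite{JKM}.

In the classical problems one optimizes a given smooth functional of the final map, and the quadratic differential is the derivative of that functional. In \eqref{eq:problem} the entire final map is prescribed. Then $Q$ is a Lagrange multiplier for infinitely many constraints, and the difficulty is to show that it exists. We replace the constraint by a penalty. The penalized minimizers are smooth and nearly satisfy \eqref{eq:laplace}, whose right-hand side is nonnegative. This subharmonicity bounds $\int dm/\rho_t$ locally. A two-constants argument converts that bound into an estimate for $Q$ which does not depend on the penalty.

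\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts and the identities satisfied by smooth solutions of \eqref{eq:EL}. Theorems~\ref{thm:main} and~\ref{thm:gibbs} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:unique} in Section~\ref{sec:unique}, and Theorem~\ref{thm:break} in Section~\ref{sec:break}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of Loewner chains and of the entropy}
We refer to \cite{Pom,GM} for the classical function theory used below. The space $\cN_T$ is compact, $\cH$ is convex and lower semicontinuous, and a chain determines its driving measure. If $\rho^N\to\rho$, then $f^N_t\to f_t$ locally uniformly in $\Delta$ and uniformly in $t$; see \cite{JST,BGV}.

Let $g_t=\log|G_t|$ be the Green function of $\Delta_t$, extended by $0$ to $K_t$. Then $g^N_t\to g_t$ locally uniformly in $\mathbb C$, uniformly in $t$. By the kernel theorem, every point of $\partial K_t$ is a limit of points of $\partial K^N_t$. If $\omega_K$ denotes harmonic measure on $K$ seen from $\infty$, then
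\begin{equation}\label{eq:potential}
g_t(w)=\int\log|w-z|\,\omega_{K_t}(dz)-t,\qquad K_t\subset\{|w|\le4e^t\}.
\end{equation}

Write $\sD=z\,d/dz$. Equation \eqref{eq:LK} gives
\begin{equation}\label{eq:ODE}
\dot G_t=-G_t\,p_t(G_t),\qquad \dot b_t=-b_t\,(\sD p_t)(G_t).
\end{equation}
We have $|b_t|=|\nabla g_t|$. Koebe's one-quarter theorem and the gradient bound for positive harmonic functions give
\begin{equation}\label{eq:koebe}
\frac{1-e^{-g_t(w)}}{4\dist(w,K_t)}\le|b_t(w)|\le\frac{2g_t(w)}{\dist(w,K_t)} .
\end{equation}
Since $|G|/(|G|-1)^2\le(\log|G|)^{-2}$ and $\|\sigma\|_{L^1}\le2\cH(\rho)+3T$, it follows that
\begin{equation}\label{eq:Thetabound}
|\Theta_t(w)|\le\frac{8(2\cH(\rho)+3T)}{\dist(w,K_t)^2}.
\end{equation}

\begin{lemma}\label{lem:strong}
If $\rho^N\to\rho$ in $\cN_T$ and $\cH(\rho^N)\to\cH(\rho)<\infty$, then $\rho^N\to\rho$ and $\sigma^N\to\sigma$ in $L^1$.
\end{lemma}

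\begin{proof}
Put $\bar\rho^N=(\rho^N+\rho)/2$. The sum of the relative entropies of $\rho^N$ and $\rho$ with respect to $\bar\rho^N$ is $\cH(\rho^N)+\cH(\rho)-2\cH(\bar\rho^N)$, which tends to $0$ by lower semicontinuity. Pinsker's inequality gives $\rho^N\to\rho$ in $L^1$. The nonnegative functions $1+\rho^N\log\rho^N$ converge in measure and their integrals converge to the integral of the limit, so they converge in $L^1$.
\end{proof}

\subsection{Smooth extremals}
Write $\langle h_1,h_2\rangle=\int h_1h_2\,dm$. For smooth real $h$ we have, on $S^1$,
\begin{equation}\label{eq:boundary}
\cS[h]=h-i\sH h,\qquad \sD\cS[h]=-\Lambda h-ih',\qquad \Lambda h(\xi)=2\,\mathrm{p.v.}\!\int\frac{h(\xi)-h(x)}{|\xi-x|^2}\,m(dx).
\end{equation}
For $X$ and $p$ holomorphic in $\Delta$, set $\{X,p\}=X\,\sD p-p\,\sD X$. This function vanishes at $\infty$. If $\rho=e^u$ is smooth and $p=\cS[\rho]$, then
\[
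\Re\{\cS[h],p\}=-h\Lambda\rho-\rho'\sH h+\rho\Lambda h+h'\sH\rho\quad\text{on }S^1 .
\]
Pair this with $u$, integrate by parts, and use $u\rho'=(\rho u-\rho)'$. The result is the weak form of the operator in \eqref{eq:EL}:
\begin{equation}\label{eq:weak}
\langle\cL(u),h\rangle=\big\langle u,\Re\{\cS[h],p\}\big\rangle .
\end{equation}
In particular $\langle\cL(u),\rho\rangle=0$.

\begin{definition}
Let $0\le\eta\le1$. Given $\rho=e^u\in\cN_T$, let $A_t=\{|z|\ge1\}\smallsetminus G_t(\Delta_T)$. We call $\rho$ an \emph{$\eta$-extremal} if:
\begin{enumerate}[(a)]
\item $u_t$ extends to a function $U_t(z)$ which is holomorphic in $z$ and $C^1$ in $(t,z)$ on a neighbourhood of $\{(t,z):z\in A_t\}$ in $[0,T]\times\mathbb C$;
\item $\dot u=\cL(u)+E$, where the holomorphic extension of $E_t$ satisfies $|E_t|\le\eta$ on $A_t$.
\end{enumerate}
\end{definition}

For an $\eta$-extremal, $p_t$ extends holomorphically across $S^1$, is $C^1$ in $t$, and has positive real part on $S^1$. So $f_t$ extends conformally across $S^1$, and the interface moves with normal speed $\rho_t|f_t'|>0$. Thus $(t,\xi)\mapsto f_t(\xi)$ is a $C^2$ diffeomorphism of $[0,T]\times S^1$ onto $K_T\smallsetminus\DD$. We define the \emph{arrival time} by $\tau(f_t(\xi))=t$.

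\begin{lemma}\label{lem:identities}
Let $\rho$ be an $\eta$-extremal, and put $Q(w)=U_0(w)/w^2$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:laplace} holds with the term $-|\nabla\tau|^2E_t(\xi)$ added on the right. In particular $\nabla^2\tau\ge-\eta|\nabla\tau|^2$. Along $\partial K_t$ we have $|\nabla\tau|\,|dw|=d\theta/\rho_t$.
\item On $K_T\smallsetminus K_t$,
\begin{equation}\label{eq:conserved}
\varphi_t:=U_t(G_t)\,b_t^2=Q+\Theta_t+\int_0^tE_s(G_s)\,b_s^2\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $w=f_t(\xi)$ and $\xi=e^{i\theta}$ we have $dw=\xi f_t'\,(p\,dt+i\,d\theta)$. Hence $2\partial_w\tau=1/(\rho\,\xi f_t')$, and the conjugate differential of $\tau$ is
\[
{*d\tau}=\Im(2\partial_w\tau\,dw)=\frac{d\theta-\sH\rho\,dt}{\rho}.
\]
This gives the last assertion. Let $dA$ be the area element. From $d{*d\tau}=\nabla^2\tau\,dA$ and $d\tau\wedge{*d\tau}=|\nabla\tau|^2dA$ we get
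\[
\frac{\nabla^2\tau}{|\nabla\tau|^2}=\Lambda\rho-\dot u-u'\sH\rho=2\big(\Lambda\rho-\Lambda(\rho u)+u\Lambda\rho\big)-E .
\]
Insert the integral formula for $\Lambda$ to obtain \eqref{eq:laplace}. The integrand is nonnegative, because $a\log(a/c)-a+c\ge0$ for $a,c>0$.

$(ii)$ We claim that
\[
\dot U-p\,\sD U-2U\,\sD p=-\sD\cS[\sigma]+E\quad\text{on }A_t .
\]
By \eqref{eq:boundary}, on $S^1$ the real part of this equation is $\dot u=\cL(u)+E$. The imaginary part is the identity $\rho u'+2u\rho'=\sigma'$. The claim follows by analytic continuation. By \eqref{eq:ODE} it says that $\dot\varphi_t=b_t^2\,(E_t-\sD\cS[\sigma_t])(G_t)$, which integrates to \eqref{eq:conserved}.
\end{proof}

\section{Proofs of the structure theorems}\label{sec:main}

\subsection{An a priori estimate}
The following bound is what allows us to pass from smooth extremals to arbitrary hulls. It does not involve the regularity of the final shape.

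\begin{proposition}\label{prop:apriori}
Let $\rho$ be a $1$-extremal on $[0,T]$, and let $W=K_T^\circ\smallsetminus\overline\DD$. Then
\[
|Q(w)|\le C\dist(w,\partial W)^{-2},\qquad w\in W,
\]
where $C$ depends only on upper bounds for $T$ and $\cH(\rho)$.
\end{proposition}

\begin{proof}
Constants $C$ have the stated dependence, and constants $C_0$ are absolute. By \eqref{eq:potential}, $g_t\le C$ on $K_T$. So \eqref{eq:koebe}, \eqref{eq:Thetabound} and \eqref{eq:conserved} give a constant $1\le a\le C$ such that
\begin{equation}\label{eq:phiQ}
|\varphi_t-Q|\le a\dist(\cdot,K_t)^{-2}\quad\text{on }K_T\smallsetminus K_t .
\end{equation}
The function $Q$ is holomorphic near $\overline W$. Hence $\dist(\cdot,\partial W)^2|Q|$ attains its maximum $M$ at some $w\in W$. Put $d=\dist(w,\partial W)$ and $B=B(w,d/2)$. Let $\eps<1/8$ be an absolute constant, to be chosen below, and choose $t$ with $\dist(w,K_t)=\eps d$. Write
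\[
\psi=U_t\circ G_t=\varphi_t/b_t^2,\qquad y=1-e^{-g_t},\qquad M_1=16(4M+a).
\]

$\mathbf{1^\circ}.$ On $B$ we have $|Q|\le4M/d^2$ and $\dist(\cdot,K_t)\le d$. By \eqref{eq:phiQ} and \eqref{eq:koebe},
\[
|\psi|\le M_1/y^2\quad\text{on }B\smallsetminus K_t .
\]
Let $\cG$ be the Green function of $\Delta_t$ with pole at $w$, extended by zero to $K_t$, and let $B'=B\smallsetminus B(w,d/4)$. The continuum $K_t$ meets the circles of radii $\eps d$ and $d$ about $w$. By Beurling's estimate, $\cG\le\gamma:=C_0\sqrt\eps$ on $B'$. We take $\eps$ small enough that $\gamma\le1/2$.

For $z\in B'\smallsetminus K_t$ put $\alpha=1/G_t(w)$ and $\beta=1/G_t(z)$. Then
\[
\cG(z)\le1-e^{-2\cG(z)}=\frac{(1-|\alpha|^2)(1-|\beta|^2)}{|1-\bar\alpha\beta|^2}\le\frac{4y(z)}{y(w)} .
\]
Therefore the function $V=\log^+\big(y(w)^2|\psi|\big)$ satisfies
\begin{equation}\label{eq:Vbound}
V\le\log(16M_1/\cG^2)\quad\text{on }B'\smallsetminus K_t .
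\end{equation}

$\mathbf{2^\circ}.$ Choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B(w,d/4)$, and $d|\nabla\zeta|+d^2|\nabla^2\zeta|\le C_0$. The function $\psi$ extends holomorphically across $\partial K_t$. So $V$ is continuous and subharmonic near the support of $\zeta\cG$, and $\int V\,\nabla^2(\zeta\cG)\ge0$. Written out, this is
\begin{equation}\label{eq:green}
V(w)\le\int_{\partial K_t}\zeta V\,d\omega_w+\frac1{2\pi}\int_{B'\smallsetminus K_t}V\,\big(\cG\,\nabla^2\zeta+2\nabla\zeta\cdot\nabla\cG\big)\,dA,
\end{equation}
where $\omega_w$ is harmonic measure in $\Delta_t$ seen from $w$.

By conformal invariance, $\int h(\cG)|\nabla\cG|^2dA=2\pi\int_0^\infty h(x)\,dx$ for $h\ge0$. By \eqref{eq:Vbound} and the Cauchy--Schwarz inequality, the last term in \eqref{eq:green} is at most
\[
C_0\sup_{0<x\le\gamma}x\log\frac{16M_1}{x^2}+C_0\Big(\int_0^\gamma\log^2\frac{16M_1}{x^2}\,dx\Big)^{1/2}\le C_0\sqrt\gamma\,\log M_1+C_0 .
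\]
We fix $\eps$ so that this is at most $\frac12\log M_1+C_0$.

$\mathbf{3^\circ}.$ In the angle coordinate, $\omega_w$ has density at most $2/y(w)$ with respect to $m$. On $\partial K_t$ we have $V\le y(w)^2|u_t|\le y(w)^2(\rho_t+1/\rho_t)$. Hence the first term on the right of \eqref{eq:green} is at most $2+2\int\zeta(f_t)\rho_t^{-1}dm$.

By Lemma~\ref{lem:identities}(i), $e^\tau$ is subharmonic in $W$. So is $\max(e^\tau,e^t)$, and its Laplacian puts mass $e^t\,d\theta/\rho_t$ on $\partial K_t$. Thus
\[
2\pi\int\zeta(f_t)\,\rho_t^{-1}\,dm\le\int\max(e^\tau,e^t)\,\nabla^2\zeta\,dA\le C_0e^T .
\]

$\mathbf{4^\circ}.$ We have shown that $y(w)^2|\psi(w)|\le C\sqrt{M_1}$. By \eqref{eq:koebe}, $|b_t(w)|\le Cy(w)/d$. So $d^2|\varphi_t(w)|\le C\sqrt{M_1}$, and \eqref{eq:phiQ} gives
\[
M=d^2|Q(w)|\le C\sqrt{4M+a}+a\eps^{-2}.
\]
It follows that $M\le C$.
\end{proof}

\subsection{The penalized problem}
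For the rest of this section, fix a hull $K$ of finite entropy and capacity $e^T$, and a minimizer $\rho$. Its Green functions are $g_t$, and we set $g_t=g_T$ for $t>T$.

For $N\ge2$ let $\delta=e^{-2N}$. Choose a smooth function $\chi$ with $\chi=0$ on $[0,\delta]$, $0\le\chi'\le1$, and $\chi'=1$ on $[2\delta,\infty)$. Let $\nu$ be the uniform probability measure on the circle $|w|=20e^{T+1}$. For $\hat T\in[0,T+1]$ and $\hat\rho\in\cN_{\hat T}$, with Green functions $\hat g_t$, define
\begin{equation}\label{eq:penalty}
\mathcal J_N(\hat\rho,\hat T)=\cH(\hat\rho)+N\Big(\int\chi(\hat g_{\hat T})\,d\omega_K+\frac{\hat T-T}2\Big)+\int_0^{\hat T}\!\!\int(\hat g_t-g_t)^2\,d\nu\,dt .
\end{equation}
The middle term pushes the final hull towards $K$, and the last term singles out the given minimizer. The final time is left free in order to obtain part (c) below.

When discussing convergence, we extend all driving measures to $[0,T+1]$ by the uniform measure. The last two terms of \eqref{eq:penalty} are continuous, so $\mathcal J_N$ has a minimizer $(\rho^N,T_N)$. Objects associated with it carry the index $N$, and $K^N$ denotes its final hull.

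\begin{proposition}\label{prop:penal}
As $N\to\infty$:
\begin{enumerate}[(a)]
\item $T_N\to T$, $\rho^N\to\rho$ and $\cH(\rho^N)\to\cH(\rho)$;
\item for large $N$, $\rho^N$ is an $\eta_N$-extremal, where $0<\eta_N\to0$;
\item $\displaystyle\int\zeta(f^N_{T_N})\,\big(1/\rho^N_{T_N}-1\big)_+\,dm\to0$ for every nonnegative $\zeta\in C_c^\infty(K^\circ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $\hat K$ be a hull with Green function $\hat g$ and capacity $e^{\hat T}$. By \eqref{eq:potential} and Fubini's theorem, $\int\hat g\,d\omega_K+\hat T=\int g_T\,d\omega_{\hat K}+T$. Hence
\begin{equation}\label{eq:distance}
\int\hat g\,d\omega_K+\frac{\hat T-T}2=\frac12\int\hat g\,d\omega_K+\frac12\int g_T\,d\omega_{\hat K}\ge\frac{|\hat T-T|}2 .
\end{equation}
We have $\chi(x)\ge x-2\delta$ and $\mathcal J_N(\rho,T)=\cH(\rho)$. So the quantity \eqref{eq:distance} for $K^N$ is $O(1/N)$, and
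\begin{equation}\label{eq:compare}
\cH(\rho^N)+\int_0^{T_N}\!\!\int(g^N_t-g_t)^2\,d\nu\,dt\le\cH(\rho)+2N\delta .
\end{equation}
In particular $T_N\to T$. Let $\rho^\infty$ be a limit point of $\rho^N$. Then $\int g^\infty_T\,d\omega_K=0$, so $K^\infty_T$ contains $\partial K$, the support of $\omega_K$. It therefore contains $K$, and equals $K$ because the capacities agree. Thus $\cH(\rho^\infty)\ge\cH(\rho)$.

By \eqref{eq:compare} and lower semicontinuity, the entropies converge, and $g^\infty_t=g_t$ on the support of $\nu$ for all $t\le T$. The difference is harmonic and bounded outside that circle, so it vanishes there. Hence the two chains coincide and $\rho^\infty=\rho$.

$(b)$ We omit the index $N$ from $G$, $b$, $p$ and $u$. Let $\rho'\in\cN_{T_N}$ have finite entropy, and perturb $\rho^N$ to $\rho^N+\eps h$, where $h=\rho'-\rho^N$. By \eqref{eq:ODE}, $b_t(w)$ solves the linearization of the equation for $\log G_t(w)$. Variation of constants gives
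\[
\frac{d}{d\eps}\Big|_{\eps=0}g^N_s(w)=-\Re\int_0^s\frac{b_s(w)}{b_t(w)}\,\cS[h_t](G_t(w))\,dt ,
\]
uniformly on bounded sets where $g^N_s\ge\delta/2$. Points with $g^N_{T_N}<\delta/2$ do not contribute to the $\chi$ term when $\eps$ is small. So the derivative of the last two terms of \eqref{eq:penalty} is $-\int\langle v_t,h_t\rangle\,dt$, where
\begin{gather}\label{eq:costate}
v_t(\xi)=\Re\int\frac{G_t(w)+\xi}{G_t(w)-\xi}\,\frac{\lambda_t(dw)}{b_t(w)},\\
\lambda_t=N\chi'(g^N_{T_N})\,b_{T_N}\,\omega_K+\Big(\int_t^{T_N}2(g^N_s-g_s)\,b_s\,ds\Big)\nu .\notag
\end{gather}
By minimality and the convexity of $\cH$, we get $\cH(\rho')-\cH(\rho^N)\ge\int\langle v_t,h_t\rangle\,dt$ for every $\rho'$. The Gibbs variational principle now gives $\rho^N_t=e^{u_t}$ with $u_t=v_t+c(t)$, where $c(t)$ is the normalizing constant.

The measures $\lambda_t$ are supported on a compact subset of $\Delta^N_{T_N}$. On $S^1$,
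\[
\Re\Big(\kappa\,\frac{G+z}{G-z}\Big)=\frac\kappa2\,\frac{G+z}{G-z}+\frac{\bar\kappa}2\,\frac{\bar Gz+1}{\bar Gz-1},
\]
so $u_t$ extends holomorphically to a neighbourhood of $A_t$. It is continuous in $t$. By \eqref{eq:ODE} and \eqref{eq:costate} it is then $C^1$ in $t$.

For a fixed smooth real function $h$ we have $\langle v_t,h\rangle=\Re\int\cS[h](G_t)\,b_t^{-1}d\lambda_t$, and by \eqref{eq:ODE}
\[
\frac d{dt}\,\frac{\cS[h](G_t)}{b_t}=\frac{\{\cS[h],p_t\}(G_t)}{b_t}.
\]
The bracket vanishes at $\infty$. So it is the transform $\cS$ of its real part, and that real part has mean zero. By \eqref{eq:weak},
\[
\dot v_t=\cL(u_t)+E^0_t,\qquad E^0_t(\xi)=-2\int(g^N_t-g_t)\,\Re\frac{G_t+\xi}{G_t-\xi}\,d\nu .
\]
Since $\langle\dot u,\rho^N\rangle=0=\langle\cL(u),\rho^N\rangle$, we get $\dot u=\cL(u)+E$ with $E=E^0-\langle E^0,\rho^N\rangle$. By \eqref{eq:potential}, $A_t\subset\{|z|\le8e^{T+1-t}\}$, while $|G_t|\ge16e^{T+1-t}$ on the support of $\nu$. Hence $|E_t|\le12\int|g^N_t-g_t|\,d\nu$ on $A_t$. By (a) this tends to $0$ uniformly in $t$.

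$(c)$ Write $g=g^N_{T_N}$ and $G=G_{T_N}$. At the final time $u=N\beta+c$, where
\[
\beta(\xi)=\int\chi'(g(w))\,\Re\frac{G(w)+\xi}{G(w)-\xi}\,\omega_K(dw)\ge0 .
\]
In the angle coordinate, $\beta\,dm$ is the hitting distribution on $K^N$ of Brownian motion started from the measure $\chi'(g)\,\omega_K$.

For large $N$ we have $T_N<T+1$, so we may prolong the chain, using its final density. The derivative of $\mathcal J_N$ under this prolongation is nonnegative:
\[
\langle u,\rho^N\rangle-N\langle\beta,\rho^N\rangle+\frac N2+\int(g-g_{T_N})^2d\nu\ge0 .
\]
Thus $c\ge-N/2-o(1)\ge-N$. Since $e^{Nx}-1\le e^Nx$ on $[0,1]$,
\begin{equation}\label{eq:finalspeed}
\big(1/\rho^N_{T_N}-1\big)_+\le e^N(1-\beta)_+ .
\end{equation}

Run a Brownian motion from $\infty$ until it hits $K^N$, at a point $Z$. Let $\mathcal E$ be the event that it reaches $\{g\le2\delta\}$ no later than it reaches $K$. Off $\mathcal E$, it first hits $K$ at a point where $\chi'(g)=1$, and then continues to $K^N$. So the law of $Z$ off $\mathcal E$ has density at most $\beta$ in the angle coordinate. The full law has density $1$, so the law of $Z$ on $\mathcal E$ has density at least $(1-\beta)_+$.

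On $\mathcal E$, the function $\zeta$ vanishes at the point where the path first reaches $\{g\le2\delta\}$. The Green function of the part of the path after that time is $g-(g-2\delta)_+\le2\delta$. By It\^o's formula,
\[
\int\zeta(f^N_{T_N})\,(1-\beta)_+\,dm\le\mathbb E[\zeta(Z);\mathcal E]\le\frac\delta\pi\int|\nabla^2\zeta|\,dA .
\]
As $e^N\delta\to0$, the claim follows from \eqref{eq:finalspeed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We pass to subsequences in $N$ without changing the notation.

\medskip
$\mathbf{1^\circ}.$ \emph{The function $\tau$.} Let $\tau_N$ be the arrival time of $\rho^N$ on $K^N\smallsetminus\DD$. Extend it by $0$ to $\DD$, and by $T_N+g^N_{T_N}$ to the complement of $K^N$. It is locally Lipschitz and $\limsup_N\sup_K\tau_N\le T$. Put $\Psi_N=(e^{\eta_N\tau_N}-1)/\eta_N\ge0$.

By Lemma~\ref{lem:identities}(i), $\Psi_N$ is subharmonic away from the curves $S^1$ and $\partial K^N$. The jump of its normal derivative across $S^1$ is positive. The jump across $\partial K^N$ contributes the measure $e^{\eta_NT_N}(1-1/\rho^N_{T_N})\,d\theta$ to $\nabla^2\Psi_N$. By Proposition~\ref{prop:penal}(c), the negative part of $\nabla^2\Psi_N$ therefore tends to $0$ on compact subsets of $K^\circ$. For nonnegative $\zeta\in C_c^\infty(K^\circ)$ it follows that
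\[
\int\zeta\,|\nabla\Psi_N|^2\,dA=\frac12\int\Psi_N^2\,\nabla^2\zeta\,dA-\int\zeta\,\Psi_N\,\nabla^2\Psi_N
\]
is bounded. So the $\tau_N$ have locally bounded Dirichlet integrals in $K^\circ$.

Each set $\{\tau_N\le t\}$ is connected and contains $\DD$. Each set $\{\tau_N\ge t\}$ is connected and unbounded. Hence the oscillation of $\tau_N$ on a disc of radius less than $1$ equals its oscillation on the boundary circle. By the Courant--Lebesgue lemma, about each point of a compact subset of $K^\circ$ and for small $r$, some circle of radius between $r$ and $\sqrt r$ has oscillation at most $C(\log\frac1r)^{-1/2}$. The $\tau_N$ are thus locally equicontinuous.

We may therefore assume that $\tau_N\to\tau$ locally uniformly in $K^\circ$. Then $\Psi_N\to\tau$ too. So $\tau$ is continuous and subharmonic, $0\le\tau\le T$, and $\tau\in W^{1,2}_{\rm loc}$. A point of $\partial K_t\cap K^\circ$ is a limit of points of $\partial K^N_t$, so $\tau=t$ there. This proves (i).

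\medskip
$\mathbf{2^\circ}.$ \emph{The function $Q$.} By the maximum principle, $\Omega=\{\tau<T\}$ is a union of components of $K^\circ$. By the convergence of $\tau_N$,
\begin{equation}\label{eq:contain}
\text{every compact subset of $\Omega$ lies in the interior of $K^N$ for large $N$.}
\end{equation}
By Proposition~\ref{prop:apriori} and Montel's theorem, we may assume that $Q_N\to Q$ locally uniformly in $\Omega\smallsetminus\overline\DD$. The limit satisfies the bound in (iii). On the other components of $K^\circ$, which meet no interface, we put $Q=0$.

\medskip
$\mathbf{3^\circ}.$ \emph{Localization at a free point.} Let $(t_0,\xi_0)\in\cF$, let $w_0$ be the corresponding radial limit, and write $B_r=B(\xi_0,r)$. We claim that there are $r>0$ and an open interval $I\ni t_0$ such that
\begin{equation}\label{eq:local}
f^N_t(B_{8r}\cap\Delta)\subset K^N\quad\text{and}\quad f_t(B_{8r}\cap\Delta)\subset\Omega
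\end{equation}
for all $t\in I$ and all large $N$.

Since $\tau(w_0)=t_0<T$, some closed disc $\overline B(w_0,3\kappa)$ lies in $\Omega$. By \eqref{eq:contain} it lies in $K^N$ for large $N$. The sets $f^N_t(\{1<|z|<2\})$ have uniformly bounded area. By the length--area inequality (Wolff's lemma), if $\eps$ is small, then for every $N$ and $t$ there is $x\in(\eps^2,\eps)$ such that the crosscut $f^N_t(\partial B_x\cap\Delta)$ has length less than $\kappa$.

We also take $\eps$ so small that $|f_{t_0}((1+x)\xi_0)-w_0|<\kappa$ for all $x\le\eps$. For large $N$ and $t$ near $t_0$, the crosscut then lies in $B(w_0,3\kappa)\subset K^N$. The complement of $K^N$ is a connected subset of $\Delta^N_t$ which contains $\infty$ and misses the crosscut. So it misses $f^N_t(B_{\eps^2}\cap\Delta)$. This is the first inclusion, with $8r=\eps^2$.

In the limit, $f_t(B_{8r}\cap\Delta)$ is an open connected subset of $K$. It meets $B(w_0,3\kappa)$ if $I$ is small enough, and the second inclusion follows.

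\medskip
$\mathbf{4^\circ}.$ \emph{Regularity of the density.} Let $t\in I$ and $z\in B_{4r}\cap\Delta$. The disc $B(z,|z|-1)$ lies in $B_{8r}\cap\Delta$. By \eqref{eq:local} and Koebe's theorem, $f^N_t(z)$ is at distance at least $\frac14(|z|-1)|(f^N_t)'(z)|$ from both $K^N_t$ and $\partial K^N$. Proposition~\ref{prop:apriori} and \eqref{eq:phiQ} give
\[
|U^N_t(z)|=|z(f^N_t)'(z)|^2\,|\varphi^N_t(f^N_t(z))|\le C(|z|-1)^{-2}.
\]
The function $U^N_t$ is real on $S^1$. By reflection, for small $r$ it is holomorphic in $B_{3r}$ and bounded there by $C\big||z|-1\big|^{-2}$. The subharmonic functions $|U^N_t|^{1/4}$ are then bounded in $L^1(B_{3r})$. So $|U^N_t|\le C$ on $B_{2r}$, uniformly in $N$ and $t\in I$.

By \eqref{eq:conserved}, \eqref{eq:local} and Lemma~\ref{lem:strong},
\[
U^N_t(z)\longrightarrow U_t(z):=(zf_t'(z))^2\,(Q+\Theta_t)(f_t(z))
\]
locally uniformly on $I\times(B_{2r}\cap\Delta)$. By Vitali's theorem the convergence extends to $I\times B_{2r}$. The limit $U$ is bounded, jointly continuous, and holomorphic in $z$. Since $\rho^N\to\rho$, we have $\rho=e^U$ almost everywhere on $I\times(B_{2r}\cap S^1)$. We take this version of $\rho$. This proves \eqref{eq:Schiffer}, and hence (iii).

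\medskip
$\mathbf{5^\circ}.$ \emph{Regularity of the interface.} For almost every $t\in I$, the formula $p_t(z)=2e^{U_t(z)}-\overline{p_t(1/\bar z)}$ extends $p_t$ holomorphically to $B_{2r}$, with $|p_t|\le C\big||z|-1\big|^{-1}$. As in $4^\circ$, $|p_t|\le C$ on $B_r$. Since $\rho_t(\xi_0)$ is bounded below, $\Re p_t\ge c>0$ on a smaller disc $B_{r'}$.

For $s\le t$ and $z\in\Delta$, the point $\phi_{s,t}(z)=G_s(f_t(z))$ is the solution of
\[
\partial_s\phi=-\phi\,p_s(\phi),\qquad\phi_{t,t}=z .
\]
This equation also makes sense for $z\in B_{r'/2}$, and its solution stays in $B_{r'}$ for a short time. There $\log|\phi|$ increases at rate at least $c$ as $s$ decreases. Fix $s$ slightly smaller than $t_0$. For $(t,z)$ near $(t_0,\xi_0)$, the map $\phi_{s,t}$ is then univalent with values in $\Delta$. So $f_s\circ\phi_{s,t}$ is a conformal extension of $f_t$, jointly continuous in $(t,z)$. In particular $\cF$ is open.

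The local inverses $G_t$ of these extensions satisfy $\partial_t\log|G_t(w)|\in[-C,-c]$ for $w$ near $w_0$. So each such $w$ equals $f_t(\xi)$ for exactly one $(t,\xi)$ near $(t_0,\xi_0)$, which depends on $w$ in a Lipschitz way. By (i), $t=\tau(w)$. Near $w_0$, therefore, $\partial K_t$ is a single analytic arc and $\Delta_t$ lies on only one side of it. As $f_t$ is injective on $\Delta$, the map $(t,\xi)\mapsto f_t(\xi)$ is injective on $\cF$. It is thus a homeomorphism onto an open set $\mathcal R$, on which $\tau$ is locally Lipschitz.

Since $\tau\in W^{1,2}_{\rm loc}$, the coarea formula shows that for almost every $t$ the set $\mathcal R\cap\partial K_t$ has finite length in each compact subset of $K^\circ$. Fix such a $t$, and a component of $\{\xi:(t,\xi)\in\cF\}$ which is not all of $S^1$. Suppose that, as $\xi$ tends to an endpoint of this component, $f_t(\xi)$ has a limit point in $K^\circ$. By finiteness of length it converges to that point. By Lindel\"of's theorem the endpoint is then free, a contradiction.

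So both ends of every such arc tend to $\partial K$. By finiteness of length, only finitely many of the arcs meet a given compact set. Thus $\mathcal R\cap\partial K_t$ is closed in $K^\circ$. It is also dense in $\partial K_t\cap K^\circ$, so the two sets coincide. This proves (ii).

\medskip
$\mathbf{6^\circ}.$ \emph{No growth outside the free set.} We use Makarov's theorem \cite{Mak}, in the form that every conformal map $f$ of $\Delta$ satisfies $|f'(e^\eps\xi)|=\eps^{o(1)}$ as $\eps\to0$, for almost every $\xi$. Also, for almost every $(t,\xi)$, the radial limit $f_t(\xi)$ exists and $\Re p_t(e^\eps\xi)\to\rho_t(\xi)$.

Suppose that $\rho>0$ on a set of positive measure outside $\cF$. By Egorov's theorem there is a set $Z$ of positive measure on which $f_t(\xi)\in\partial K$ and, uniformly as $\eps\to0$,
\[
|f_t'(e^\eps\xi)|=\eps^{o(1)},\qquad\Re p_t(e^\eps\xi)\ge c>0 .
\]
The map $(t,\theta)\mapsto f_t(e^{\eps+i\theta})$ is Lipschitz, with Jacobian $|zf_t'|^2\Re p_t$. It is injective, because $g_t(w)$ is strictly decreasing in $t$ while it is positive. The image of $Z$ therefore has area $\eps^{o(1)}$, and it lies within distance $\eps^{1-o(1)}$ of $\partial K$. Hence $\partial K$ has Minkowski dimension $2$. This proves (iv). \qed

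\subsection{Proof of Theorem~\ref{thm:gibbs}}
Fix $t_1<t_*$ and a smooth Jordan curve $\Gamma\subset K^\circ$ surrounding $K_{t_1}$. The region inside $\Gamma$ lies in $K$ and contains $\DD$, so $\Gamma\subset\Omega$. By \eqref{eq:contain}, for large $N$ and all $t\le t_1$ the curve $\Gamma$ lies in $K^N$ and surrounds $K^N_t$.

The function $U^N_t$ is real on $S^1$ and holomorphic between $S^1$ and $G^N_t(\Gamma)$. Its Laurent expansion gives
\[
u^N_t(\xi)=\Re\frac1{2\pi i}\oint_{G^N_t(\Gamma)}\frac{z+\xi}{z-\xi}\,U^N_t(z)\,\frac{dz}z=\Re\frac1{2\pi i}\oint_\Gamma\frac{G^N_t+\xi}{G^N_t-\xi}\,\frac{\varphi^N_t}{b^N_t}\,dw .
\]
On $\Gamma$ we have $\varphi^N_t\to Q+\Theta_t$ uniformly. The term $\Theta_t$ contributes nothing, since the corresponding integrand is holomorphic outside $\Gamma$ and is $O(w^{-2})$ at $\infty$. This proves \eqref{eq:gibbs}.

Insert \eqref{eq:gibbs} into \eqref{eq:ODE}. We obtain an autonomous differential equation for $(G_t,b_t)$ in the Banach space $C(\Gamma)^2$. Its right-hand side is real-analytic on the open set where $|G|>1$ and $b\ne0$. The solution is therefore real-analytic in $t$, and so $u$ is real-analytic in $(t,\xi)$.

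The displayed formula also shows that $U^N_t\to U_t$ uniformly on a fixed neighbourhood of $S^1$. So the time-integrated equation $\dot u^N=\cL(u^N)+E^N$ passes to the limit and gives \eqref{eq:EL}. Thus $\rho$ is a $0$-extremal on $[0,t_1]$, and Lemma~\ref{lem:identities} gives \eqref{eq:laplace}.

Finally, let $\tilde\rho$ be a minimizer for $K_t$, where $t<t_*$. Follow it by the restriction of $\rho$ to $[t,T]$. The result generates $K$ with entropy at most $\cH(\rho)$, so it is a minimizer for $K$, and it has the same $t_*$. It is real-analytic on $[0,t_*)\times S^1$ and agrees with $\rho$ for times in $(t,t_*)$. Hence it agrees with $\rho$ on $[0,t]$. \qed

\section{Uniqueness}\label{sec:unique}
This section proves Theorem~\ref{thm:unique}. For part (i) we construct a small solution of \eqref{eq:EL}, and then compare it with all competitors. Constants depend only on $\min(T,1)$.

\subsection{A solution near the disc}
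Let $\|h\|_s=\sum_k(1+|k|)^s|\hat h(k)|$. Let $\cA$ be the space of families $(h_t)_{t\le T}$ which are continuous for $\|\cdot\|_3$ and satisfy
\[
\|h\|_\cA=\sup_t\|h_t\|_3+\int_0^T\|h_t\|_4\,dt<\infty .
\]
This is a Banach algebra, on which $\sH$ and the map $h\mapsto\int h\,dm$ are contractions. For real $v,\ell\in\cA$ with mean zero, put
\[
\rho=e^u=\frac{e^v}{\int e^v\,dm},\qquad p=\cS[\rho],\qquad f_t(z)=e^tz\exp\cS[\Lambda^{-1}\ell_t](z).
\]
Then $zf_t'/f_t=1-\cS[\ell_t]$. Let $\Pi$ denote subtraction of the mean, and consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\dot v-\Lambda v&=R_1:=\Pi\Big[\Lambda\big(2(\rho-1)v-(\rho-1-v)\big)-2v\Lambda\rho-v'\sH\rho\Big],\\
\dot\ell+\Lambda\ell-\Lambda v&=R_2:=\Lambda\Big[\rho-1-v-\Re\big((p-1)\cS[\ell]\big)\Big],\\
\ell_0&=0,\qquad\ell_T=\ell^*:=\Re(1-z\Phi_K'/\Phi_K).
\end{aligned}
\end{equation}
The first line is $\dot v=\Pi\cL(u)$. The second is \eqref{eq:LK}. The third says that $f_0(z)=z$ and $f_T=\Phi_K$. A holomorphic solution of \eqref{eq:LK} is unique, by the method of characteristics. So a solution of \eqref{eq:system} gives a density $\rho$ which generates $K$.

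First regard $R_1$ and $R_2$ as given. The function $q=2\ell-v$ satisfies
\[
\dot q+\Lambda q=2R_2-R_1,\qquad q_0=-v_0,\qquad v_T=2\ell^*-q_T .
\]
In each Fourier mode $k\ne0$, solve for $v$ backwards in time and for $q$ forwards. This leaves one scalar equation for $\hat v_T(k)$, with coefficient $1-e^{-2|k|T}$. Summing over $k$, the linear problem has a unique solution, and
\[
\|v\|_\cA+\|\ell\|_\cA\le C\Big(\|\ell^*\|_3+\int_0^T\big(\|R_1\|_3+\|R_2\|_3\big)\,dt\Big).
\]
The actual $R_1$ and $R_2$ are convergent power series in $(v,\ell)$ which begin with quadratic terms, and each term contains one derivative. As maps from the ball of small radius $\kappa$ in $\cA^2$ to $L^1([0,T];\|\cdot\|_3)$, they have Lipschitz constant $O(\kappa)$. For small $\eps_0$, the contraction mapping theorem gives a solution of \eqref{eq:system} with $\|v\|_\cA+\|\ell\|_\cA\le C\eps_0$.

In particular we may assume that $\frac12\le e^{-t}|f_t'|\le2$ in $\Delta$ and that $\rho\ge\frac12$. The latter gives $g_t\ge(T-t)/2$ outside $K$, so $K_t\subset K^\circ$ for all $t<T$.

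\subsection{Proof of Theorem~\ref{thm:unique}}
$(i)$ Let $\tilde\rho$ be a density generating $K$, with chain $\tilde f_t$. Put
\[
d_t=\|\tilde\rho_t-\rho_t\|_{L^1(m)},\qquad X_t=\frac{\tilde f_t-f_t}{zf_t'}.
\]
Then $X_t$ is bounded and holomorphic in $\Delta$, vanishes at $\infty$, and $X_0=X_T=0$. Subtracting the two Loewner equations gives
\[
\dot X=\frac{\tilde f'}{f'}\,(\tilde p-p)-\{X,p\}.
\]

For $Y=\sum_{k\ge1}Y_kz^{-k}$ with $Y_k=O(k^3)$, put $[v,Y]=\Re\sum_k\hat v(k)Y_k$. For smooth $Y$ this equals $\langle u,\Re Y\rangle$. By \eqref{eq:weak}, $[\dot v,X]=[v,\{X,p\}]$. (Apply it to $X(rz)$ and let $r\downarrow1$.) The coefficient bounds below, together with $\int\|\dot v_t\|_3\,dt<\infty$, allow us to differentiate $[v_t,X_t]$ term by term. Integrating over $[0,T]$, we get
\begin{equation}\label{eq:calib}
\int_0^T\langle v_t,\tilde\rho_t-\rho_t\rangle\,dt=-\int_0^T[v_t,Y^t]\,dt,\qquad Y^t=\Big(\frac{\tilde f_t'}{f_t'}-1\Big)(\tilde p_t-p_t).
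\end{equation}

We have $|\tilde p_t-p_t|\le2d_t/(|z|-1)$. Let $\tilde\phi_{s,t}=\tilde f_s^{-1}\circ\tilde f_t$, so that $|\tilde\phi_{s,t}(z)|\ge|z|$. Differentiating $f_s\circ\tilde\phi_{s,t}$ in $s$ gives
\[
|\tilde f_t(z)-f_t(z)|=\Big|\int_0^t\big(\sD f_s\cdot(\tilde p_s-p_s)\big)(\tilde\phi_{s,t}(z))\,ds\Big|\le\frac{4|z|}{|z|-1}\int_0^te^sd_s\,ds .
\]
Cauchy's estimates on and near the circle $|z|=1+1/k$ now give
\[
|Y^t_k|\le Ck^3\,d_t\int_0^te^{s-t}d_s\,ds .
\]
By Young's inequality, \eqref{eq:calib} is at most $C\eps_0\int d_t^2\,dt$ in absolute value. By Pinsker's inequality,
\[
\cH(\tilde\rho)-\cH(\rho)=\iint\tilde\rho\log\frac{\tilde\rho}{\rho}\,dm\,dt+\int_0^T\langle v_t,\tilde\rho_t-\rho_t\rangle\,dt\ge\Big(\frac12-C\eps_0\Big)\int_0^Td_t^2\,dt .
\]
This proves (i) for small $\eps_0$.

$(ii)$ Minimize \eqref{eq:penalty} with its last term removed. The proof of Proposition~\ref{prop:penal} shows that the minimizers $\rho^N$ are $0$-extremals, that $K^N\to K$, and that $\cH(\rho^N)\to\cH^*(K)$. The penalty now depends only on the final hull. So $\rho^N$ is a minimizer for $K^N$, and its contact time $t_*$ equals $T_N$. By Theorem~\ref{thm:gibbs}(iv), each $K^N_t$ with $0<t<T_N$ has a unique minimizer. Take $t$ sufficiently close to $T_N$. \qed

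\section{Symmetry breaking}\label{sec:break}
Our example is a disc with two opposite arms. Each arm consists of a very thin neck followed by a much less thin continuation. Almost all the entropy is spent in the necks, in proportion to the capacity gained there. Finishing one arm first screens the other neck, and this makes it cheaper.

\subsection{Growing a thin arm}
Let $J(z)=z+1/z$. For small $\delta>0$, consider the time-independent driving function
\[
p^\delta(z)=\frac{z+1}{\sqrt{z^2-2z\cos\delta+1}},\qquad\rho^\delta(e^{i\theta})=\frac{\cos(\theta/2)\,\mathbf 1_{\{|\theta|<\delta\}}}{\sqrt{\sin^2(\delta/2)-\sin^2(\theta/2)}} .
\]
Denote its chain by $f^\delta_t$ and its hulls by $K^\delta_t$. Under $\rho^\delta\,dm$ the variable $x=\sin(\theta/2)/\sin(\delta/2)$ has the arcsine law, and $\delta\rho^\delta\le C(1-x^2)^{-1/2}$. Hence
\begin{equation}\label{eq:armentropy}
\int\rho^\delta\log^+(\delta\rho^\delta)\,dm\le C .
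\end{equation}

\begin{lemma}\label{lem:arm}
Let $\beta=\delta^2\log(1/\delta)$. Uniformly for bounded $t\ge0$ and bounded $z\in\Delta$,
\begin{equation}\label{eq:arm}
J(f^\delta_t(z))+2=e^t\,(J(z)+2)+O(\beta).
\end{equation}
Moreover, $J(K^\delta_t\smallsetminus\overline\DD)$ lies within distance $O(\beta)$ of the segment $[2,4e^t-2]$.
\end{lemma}

\begin{proof}
The equation is autonomous, so $f^\delta_t$ is the flow of $\dot z=zp^\delta(z)$. For $Z=J(z)$ this reads
\[
\dot Z=(Z+2)\sqrt{\frac{Z-2}{Z-2\cos\delta}} .
\]
By symmetry and continuity we may assume $\Im Z>0$, and this is preserved by the flow. Put $a=1-\cos\delta$ and write $Z=2-a+a\cosh x$, with $\Re x>0$ and $0<\Im x<\pi$. The equation becomes
\[
\frac d{dt}\,a(x+\sinh x)=Z+2 .
\]
For bounded $Z$ we have $a(x+\sinh x)=Z-2+a(1+x-e^{-x})=Z-2+O(\beta)$. So $Z_t=Z_0+\int_0^t(Z_s+2)\,ds+O(\beta)$, and Gr\"onwall's inequality gives \eqref{eq:arm}.

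Under the reversed flow, a point of $K^\delta_t\smallsetminus\overline\DD$ reaches $S^1$ within time $t$. It can do so only on the arc $|\theta|\le\delta$, because elsewhere the vector field is analytic and tangent to $S^1$. On that arc $J=2+O(\delta^2)$. So the second claim follows from \eqref{eq:arm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:break}}
Put $L=\log(1/\delta)$ and $s=\log2$. All error terms refer to $\delta\to0$. Let $\rho_t=\rho^\delta$ for $t\le s$ and $\rho_t=\rho^{1/L}$ for $s<t\le2s$. Denote the chain by $f_t$ and the hulls by $P_t$, so that $f_{s+t}=f^\delta_s\circ f^{1/L}_t$. By Lemma~\ref{lem:arm}, $J(P_s\smallsetminus\overline\DD)$ lies within $O(\beta)$ of $[2,6]$, and $J(P_{2s}\smallsetminus P_s)$ lies within $o(1)$ of $[6,14]$. Define
\[
K=P_{2s}\cup(-P_{2s}).
\]
The two pieces intersect exactly in $\overline\DD$, so $K$ is a hull by Janiszewski's theorem. We will use that $J$ preserves the capacity of hulls, and that a continuum has capacity at least a quarter of its diameter, with equality for segments. In particular $\capa K\to7$.

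\medskip
$\mathbf{1^\circ}.$ \emph{One arm after the other.} First grow $-P_{2s}$. By \eqref{eq:armentropy} this costs at most $L\log2+O(\log L)$. Then grow the hulls $B_t=(-P_{2s})\cup P_t$ for $0\le t\le2s$.

Let $h_t=\Phi_{B_t}^{-1}\circ f_t$. By \eqref{eq:arm}, $f_t$ maps a fixed neighbourhood of $1$ in $\Delta$ away from the first arm. So $h_t$ extends by reflection across a fixed arc containing the support of $\rho_t$. By monotonicity of harmonic measure, $|h_t'|\le1$ on this arc.

We apply the usual rule for the conformal distortion of a driving measure, see for example \cite{VW}. The time derivative of the Green function of $B_t$ is harmonic, with boundary values $-|h_t'|\rho_t$ on the growing arc and zero elsewhere. So $(B_t)$ is driven by the measure with density $(|h_t'|\rho_t)\circ h_t^{-1}$, whose mass is
\[
M_t=\int|h_t'|^2\rho_t\,dm=\frac d{dt}\log\capa B_t\le1 .
\]
After reparametrization by capacity, the entropy of this stage is
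\[
\int_0^{2s}\Big(\int|h_t'|^2\rho_t\log(|h_t'|\rho_t)\,dm-M_t\log M_t\Big)dt\le L\int_0^sM_t\,dt+O(\log L),
\]
again by \eqref{eq:armentropy}. In the coordinate $J$, the hulls $B_0$ and $B_s$ converge to $[-14,2]$ and $[-14,6]$. These have capacities $4$ and $5$, so $\int_0^sM_t\,dt\to\log\frac54$. Altogether,
\begin{equation}\label{eq:upper}
\cH^*(K)\le(\log2.5+o(1))\,L .
\end{equation}

$\mathbf{2^\circ}.$ \emph{Symmetric growth.} Let $\tilde\rho$ be a symmetric density generating $K$, with chain $\tilde f_t$ and hulls $\tilde K_t$. Let $t_1=\log2.9$. For $t\le t_1$, the set $J(\tilde K_t\smallsetminus\DD)$ is a symmetric continuum of capacity $e^t$, so it lies in $\{|Z|\le5.8\}$. It therefore has not left the necks, and it lies in a strip $\{|\Im Z|\le C\beta\}$.

Write $J(\tilde f_t(z))=e^tz+a_0(t)+a_1(t)/z+\cdots$. The imaginary part of this function is $O(\beta)$ on $S^1$. Its first Fourier coefficient shows that $\gamma(t):=a_1(t)-e^t=O(\beta)$. The function $J\circ\tilde f_t$ solves the differential equation in \eqref{eq:LK}. Comparing the coefficients of $1/z$ gives
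\[
\dot\gamma+\gamma=2e^t\int(\xi^2-1)\,\tilde\rho_t(\xi)\,m(d\xi).
\]
Take real parts and integrate in time:
\[
\int_0^{t_1}\!\!\int\sin^2\theta\;\tilde\rho_t\,dm\,dt\le C\beta .
\]
Now use $\int\tilde\rho_t\log\tilde\rho_t\,dm\ge\langle V,\tilde\rho_t\rangle-\log\int e^V dm$ with $V=-\beta^{-1}\sin^2\theta$. Since $\int e^Vdm\le C\sqrt\beta$,
\begin{equation}\label{eq:lower}
\cH(\tilde\rho)\ge\frac{t_1}2\log\frac1\beta-C=(\log2.9-o(1))\,L .
\end{equation}

$\mathbf{3^\circ}.$ \emph{Conclusion.} By \eqref{eq:upper} and \eqref{eq:lower}, we can fix $\delta$ so that $K$ has no symmetric minimizer. Uniform growth costs nothing, so $\cH^*(K^{(r)})\le\cH^*(K)$ for all $r$. Suppose that $K^{(r)}$ had symmetric minimizers along a sequence $r\to0$. A limit point would be symmetric, would generate $K$, and would have entropy at most $\cH^*(K)$. This is impossible, which proves (ii).

Passing from $K$ to $K^{(r)}$ multiplies the coefficient $c_k$ in Theorem~\ref{thm:unique}(i) by $e^{-kr}$. The threshold $\eps_0$ there is the same for all $T\ge1$. So that theorem applies for all large $r$, which proves (i). \qed

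\end{document}
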